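\documentclass[aps,physrev,reprint]{revtex4-2}
\usepackage{bm,braket,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}_\chi}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Tensor-network Monte Carlo approach based on sampling local defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a tensor-network Monte Carlo (TNMC) approach for unitary evolution with a provable average sign.
It starts from one deterministic matrix-product state and removes the error of that state by inserting random local defects.
The samples are independent, keep the bond dimension $\chi$ of the input, and have a mean exactly proportional to the evolved state.
For a sufficiently accurate input, the average sign is close to one, and a sample for $N$ sites and circuit depth $\tau$ costs $O(N\chi^3+\tau)$ operations on average.
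A sweep of the existing projector-based approach costs $O(N\tau^2\chi^3)$.
For a product state evolved for time $t$ by any time-independent nearest-neighbor Hamiltonian, the sign problem disappears at $\chi=\exp\tilde O(t+\sqrt{\ln N})$, with neither truncation nor Trotter error.
We also bound the best average sign $e^{-N\sigma_\chi}$ that any unbiased sampler of the state can reach.
If $w$ is the discarded Schmidt weight per site, then $\sigma_\chi$ lies between $\Omega(w/[1+t+\ln(1/w)])$ and $e^{O(1+t)}w^{1/2-\eta}$ for any fixed $\eta>0$, uniformly in $N$.
Examples show that the exponents $1$ and $1/2$ and the exponential dependence on $t$ cannot be improved.
\end{abstract}
\maketitle

\section{Introduction\label{sec:introduction}}
Classical simulation of real-time dynamics is a basic tool for interpreting experiments on quantum matter and for testing quantum devices.
In one dimension, the standard method is time-evolving block decimation (TEBD), which stores the state as a matrix-product state (MPS) of bond dimension $\chi$~\cite{vidal,schollwock}.
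The bond dimension needed for a given accuracy is now well understood~\cite{osborne,kuwahara,mackay}.
At fixed $\chi$, however, the result is biased by the discarded singular values.

The tensor-network Monte Carlo (TNMC) approach replaces this bias by a statistical error~\cite{ferris,huggins,arai,todo}.
Goto, Suwa, and Todo recently applied it to unitary evolution~\cite{goto}.
After each gate they insert a random projector whose mean is the identity, and they sample the projectors with a Markov chain.
They observe a sign problem that becomes milder as $\chi$ grows, but they give no bound on the average sign and leave the choice of projectors open.
One sweep costs $O(N\tau^2\chi^3)$ for $N$ sites and depth $\tau$.
Their TEBD-based projectors also need auxiliary random modes, and the remedy for these modes is specific to qubits.

For a single bond, optimal random truncations are known~\cite{benzing,barnes,harrow_truncation}.
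These results do not control a whole chain, because the noise added at one bond changes the Schmidt values at the others.
A bound for a chain follows from circuit cutting, which removes one bond for a time $t$ with overhead $e^{O(t)}$~\cite{sun,harrow_cuts}.
Cutting the chain into exactly representable pieces of about $2\log_d\chi$ sites, where $d$ is the local dimension, gives an average sign $\exp[-O(Nt/\ln\chi)]$.
This is the best general guarantee for continuous-time evolution that we know of, and it is of order one only when $\chi$ is exponential in $N$.
Randomized product formulas remove the Trotter error of an MPS simulation but leave its truncation error~\cite{hasselgren}.
Debiasing by a randomly chosen level of accuracy~\cite{rhee} gives up the cap on $\chi$.

In this paper, we propose a TNMC approach that does not randomize the individual truncations.
We take any approximate MPS at the final time and expand the exact state around it.
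The terms of the expansion contain local defects, which are windows where the tensors of the MPS are replaced, as in the excitation ansatz~\cite{haegeman}.
The construction borrows three known tools: the parent Hamiltonian used to certify evolved states~\cite{lanyon,holzapfel}, Osborne's quasilocal unitary that joins two half chains~\cite{osborne}, and the von Neumann--Ulam sampling of a Neumann series~\cite{forsythe}.
The new step is an exact linear equation for the evolved state whose terms are small and can be sampled without raising the bond dimension.

For an accurate input, this gives independent samples with an average sign close to one, at an expected cost of $O(N\chi^3+\tau)$ each and for any $d$.
At fixed $t$, a bond dimension $N^{o(1)}$ is enough.
We then relate the best possible average sign to the ordinary truncation error, for every evolution, length, and bond dimension.
The resulting limit on the sign applies in particular to every choice of projectors in Ref.~\cite{goto}.
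All results are analytic, and we report no numerical experiments.

Section~\ref{sec:methods} constructs the sampler and proves its guarantees, Eqs.~\eqref{eq:delta} and \eqref{eq:main1}.
Section~\ref{sec:results} applies it to Hamiltonian dynamics and proves the two-sided bound~\eqref{eq:main2}.
Section~\ref{sec:summary} discusses limitations and open problems.

\section{Tensor-network Monte Carlo approach with local defects\label{sec:methods}}
\subsection{Unbiased samplers and the average sign}
We consider a chain of $N$ sites of dimension $d\ge2$.
Bond $k$ joins sites $k$ and $k+1$, and bonds $0$ and $N$ denote the two ends.
The Hamiltonian is
\begin{align}
H(s)=\sum_{k=1}^{N-1}h_k(s),\qquad \|h_k(s)\|\le1,
\label{eq:H}
\end{align}
where $h_k$ acts on bond $k$.
It is constant on each of $\tau$ intervals that partition $[0,t]$.
We write $U$ for the evolution from time $0$ to $t$, and $U_I$ for the evolution generated by the terms inside an interval $I$ of sites.
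The target is
\begin{align}
\ket{\psi}=U\ket{\bm0},\qquad \ket{\bm0}=\ket{0}^{\otimes N}.
\end{align}
A time-independent Hamiltonian has $\tau=1$.
A circuit with $\tau$ layers of neighboring gates has $t\le\pi\tau$, and for a Trotter circuit $t$ is proportional to the physical time, whatever the step size.
Any product state can serve as $\ket{\bm0}$, and the preparation of Bell pairs can be absorbed into $U$.
Both settings of Ref.~\cite{goto} are therefore of this form.

Let $\M$ be the set of vectors with Schmidt rank at most $\chi$ at every bond, that is, the MPSs of bond dimension at most $\chi$.
For a unit vector $\xi$, the discarded weight $w_k(\xi)$ is the sum of its squared Schmidt values at bond $k$ beyond the $\chi$ largest.
We use two standard facts.

(i) By the Eckart--Young theorem, $\sqrt{w_k(\xi)}$ is the distance from $\xi$ to the vectors of rank at most $\chi$ at bond $k$.
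It is thus $1$-Lipschitz in $\xi$, and a unit vector of that rank has squared overlap at most $1-w_k(\xi)$ with $\xi$.

(ii) For any set $G$ of bonds, successive truncations give a vector with rank at most $\chi$ on $G$ and squared distance at most $\sum_{k\in G}w_k(\xi)$ from $\xi$~\cite{verstraete,oseledets}.
After normalization, its infidelity obeys the same bound.

A \emph{sampler} is a random vector $\Psi\in\M$ whose mean is a nonzero multiple of $\psi$.
With an independent copy $\Psi'$, every expectation value is an exact ratio of averages,
\begin{align}
\braket{\psi|O|\psi}=\frac{\E\braket{\Psi'|O|\Psi}}{\E\braket{\Psi'|\Psi}}.
\label{eq:ratio}
\end{align}
If the pairs are reweighted by $\|\Psi'\|\|\Psi\|$, as in Ref.~\cite{goto}, the denominator becomes the average sign
\begin{align}
S=\frac{\|\E\Psi\|^2}{(\E\|\Psi\|)^2}\ge\frac{\|\E\Psi\|^2}{\E\|\Psi\|^2}.
\label{eq:sign}
\end{align}
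Reweighting is unnecessary when the second moment is under control.
Writing each copy as its mean plus a fluctuation splits the fluctuation of $\braket{\Psi'|O|\Psi}$ into three uncorrelated terms.
The Cauchy--Schwarz inequality for each term then gives
\begin{align}
\mathrm{Var}\braket{\Psi'|O|\Psi}\le\|O\|^2\left[(\E\|\Psi\|^2)^2-\|\E\Psi\|^4\right].
\label{eq:variance}
\end{align}

\subsection{Locality of the evolution}
We need two consequences of the Lieb--Robinson bound~\cite{lieb,osborne}, which we derive to fix the constants.
Let $A$ be an operator on sites $\le j$ with $\|A\|\le1$, and let $A(u)$ be its conjugate by the evolution over a duration $u$.
Let $c_n(u)$ be the supremum of $\|[A(u),B]\|$ over operators $B$ on sites $\ge j+n$ with $\|B\|\le1$.
For $n\ge1$, Duhamel's formula shows that deleting $h_{j+n-1}$ changes $A(u)$ by at most $\int_0^uc_{n-1}$.
After the deletion, $A(u)$ commutes with $B$, so $c_n(u)\le2\int_0^uc_{n-1}$.
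Since $c_0\le2$, we get $c_n(u)\le2(2u)^n/n!$, and the deletion changes $A(u)$ by at most $(2u)^n/n!$.

For $r\ge1$ and a parameter $\beta\ge2d$, define
\begin{align}
I(k,r)&=(k-r,k+r]\cap[1,N],\\
\mu_r&=e^{2\beta t}\beta^{-r}\ge(2t)^r/r!.
\end{align}
If $A$ acts only on sites $k$ and $k+1$, deleting $h_{k+r}$ and $h_{k-r}$ gives
\begin{align}
\|UAU^\dagger-U_{I(k,r)}AU_{I(k,r)}^\dagger\|\le\frac{2(2t)^r}{r!}\le2\mu_r.
\label{eq:LR}
\end{align}

Next, let $V_k=U(U_{[1,k]}\otimes U_{(k,N]})^\dagger$ be the unitary that restores bond $k$.
Let $V_{k,r}$ be the same unitary for the Hamiltonian restricted to $I(k,r)$.
If the evolution starts at time $s$, with propagator $U(t,s)$, then
\begin{align}
\partial_sV_k=iU(t,s)h_k(s)U(t,s)^\dagger V_k,
\end{align}
and $V_k=1$ at $s=t$.
By Eq.~\eqref{eq:LR}, the generators of $V_k$ and $V_{k,r}$ differ by at most $2[2(t-s)]^r/r!$.
Integration over $s$ gives
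\begin{align}
\|V_k-V_{k,r}\|\le\frac{(2t)^{r+1}}{(r+1)!}\le\mu_r.
\label{eq:V}
\end{align}

\subsection{Defect expansion of the evolved state}
Let $\phi$ be a normalized approximation to $\psi$, and put $c=\braket{\phi|\psi}$.
We assume that a number $v>0$ and an integer $\ell\ge1$ satisfy
\begin{align}
1-|c|^2\le Nv,\qquad \mu_\ell\le\sqrt v\le1/N.
\label{eq:input}
\end{align}
Thus $v$ bounds the infidelity per site.

Let $P_j=\ket0\bra0_j$ and $\Pi_j=UP_jU^\dagger$, so that $\Pi_j\psi=\psi$.
For a unitary $X$ and $0\le j\le N$, define
\begin{align}
\mathcal T_j(X)=X\left(\Tr_{>j}\left[X^\dagger\ket\phi\bra\phi X\right]\otimes1_{>j}\right)X^\dagger.
\end{align}
If $\phi$ were exact, $\mathcal T_j(U)$ would equal $\Pi_1\cdots\Pi_j$.
We use the version that involves only the evolution near bond $j$,
\begin{align}
T_j=\mathcal T_j(U_{I(j,\ell)}).
\end{align}
These operators satisfy $\|T_j\|\le1$, $T_0=1$, and $T_N=\ket\phi\bra\phi$.
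We set
\begin{align}
K=\sum_{j=1}^N(T_{j-1}\Pi_j-T_j).
\end{align}
On $\psi$ this sum telescopes to $(T_0-T_N)\psi$.
Hence the exact state obeys
\begin{align}
(1-K)\ket\psi=c\ket\phi.
\label{eq:linear}
\end{align}

To split $K$ into defects, let $\Pi_{j,r}=U_{I(j,r)}P_jU_{I(j,r)}^\dagger$.
Then $K=\sum_j\sum_{r\ge\ell}K_{j,r}$, where
\begin{align}
\begin{aligned}
K_{j,\ell}&=T_{j-1}\Pi_{j,\ell}-T_j,\\
K_{j,r}&=T_{j-1}(\Pi_{j,r}-\Pi_{j,r-1})\qquad(r>\ell).
\end{aligned}
\end{align}
We now show that the defects are small in the mean-square sense,
\begin{align}
\Big(\frac1N\sum_j\|K_{j,r}\|^2\Big)^{1/2}\le\alpha_r:=13\beta^{\ell+1-r}\sqrt v.
\label{eq:small}
\end{align}
For $r>\ell$, this follows from Eq.~\eqref{eq:LR}, which gives $\|K_{j,r}\|\le4\mu_{r-1}$.

For $r=\ell$, we compare with $\bar K_j=\mathcal T_{j-1}(U)\Pi_j-\mathcal T_j(U)$.
The operator $\mathcal T_j(X)$ does not change when $X$ is multiplied from the right by a unitary that factorizes across bond $j$.
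For $0<j<N$, it follows that $\mathcal T_j(U)=\mathcal T_j(V_j)$ and $T_j=\mathcal T_j(V_{j,\ell})$.
Because the partial trace contracts the trace norm, $\|\mathcal T_j(X)-\mathcal T_j(X')\|\le4\|X-X'\|$.
Equation~\eqref{eq:V} gives $\|T_j-\mathcal T_j(U)\|\le4\mu_\ell$, and this difference vanishes for $j=0,N$.
Together with Eq.~\eqref{eq:LR}, we obtain
\begin{align}
\|K_{j,\ell}-\bar K_j\|\le10\mu_\ell\le10\sqrt v.
\label{eq:compare}
\end{align}

To bound $\bar K_j$, write $f=U^\dagger\phi=c^*\ket{\bm0}+g$, where $\|g\|^2=1-|c|^2\le Nv$.
Let $\rho_j=\Tr_{>j}\ket f\bra f$ and $Q_j=1-P_j$.
Omitting the identity on sites $>j$, we have
\begin{align}
U^\dagger\bar K_jU&=\rho_{j-1}\otimes P_j-\rho_j\nonumber\\
&=\left[\Tr_j(Q_j\rho_jQ_j)\otimes P_j-Q_j\rho_jQ_j\right]\nonumber\\
&\quad-\left[Q_j\rho_jP_j+P_j\rho_jQ_j\right].
\end{align}
The first bracket is a difference of two positive operators, each of trace $\|Q_jg\|^2$.
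Its norm is therefore at most $Nv$.
The second bracket has the same norm as
\begin{align}
Q_j\rho_jP_j=c\Tr_{>j}\left[Q_j\ket g\bra{\bm0}\right]+\Tr_{>j}\left[Q_j\ket g\bra gP_j\right].
\end{align}
The first term has norm at most $e_j=\|Q_jP_{j+1}\cdots P_Ng\|$, and the second has norm at most $Nv$.
Thus $\|\bar K_j\|\le e_j+2Nv$.
The projectors $Q_jP_{j+1}\cdots P_N$ are mutually orthogonal, so $\sum_je_j^2\le Nv$.
The root mean square of $\|\bar K_j\|$ is then at most $\sqrt v+2Nv\le3\sqrt v$.
With Eq.~\eqref{eq:compare}, this proves Eq.~\eqref{eq:small}.

In particular, $\|K\|\le N\sum_r\alpha_r$.
When this is less than one, Eq.~\eqref{eq:linear} implies $c\ne0$ and
\begin{align}
\frac{\ket\psi}{c}=\sum_{m=0}^\infty K^m\ket\phi.
\label{eq:series}
\end{align}

\subsection{Inserting a defect at fixed bond dimension\label{sec:rank}}
Applying $K_{j,r}$ raises the bond dimension near site $j$.
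We undo this by fixing the configuration in a window $W=(a,b]$ that contains $(j-r-1,j+r]\cap[1,N]$.
For a basis configuration $x$ on $W$, let $E_x=\ket x\bra x_W$.

Let $G$ be any set of bonds containing $a$ and $b$.
We claim that if $\phi$ and a vector $\xi$ have rank at most $\chi$ at every bond of $G$, then so does $E_xK_{j,r}\xi$.
There are three cases for $k\in G$.

If $k\ge b$, the operator $E_xK_{j,r}$ acts only to the left of bond $k$.
It cannot raise the rank of $\xi$ there.

If $k\le a$, let $\Gamma_k$ project onto the support of the reduced state of $\phi$ on sites $\le k$.
It has rank at most $\chi$ on those sites and fixes $\phi$.
It commutes with $E_x$ and with every evolution inside $W$, and it passes through the partial traces in $T_{j-1}$ and $T_j$.
Hence $\Gamma_kT_{j-1}=T_{j-1}$ and $\Gamma_kT_j=T_j$, so $\Gamma_k$ fixes $E_xK_{j,r}\xi$.

If $a<k<b$, the rank equals the rank at bond $a$, because the sites of $W$ are in a product state.
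This proves the claim.

With $G$ the set of all bonds, we conclude that $E_xK_{j,r}$ maps $\M$ into itself whenever $\phi\in\M$.
Defects can thus be inserted in any order, and their windows may overlap.

The update is explicit.
The new MPS has the tensors of $\phi$ to the left of $W$, the configuration $x$ on $W$, and the tensors of $\xi$ to the right, joined by one matrix $\bm A$.
Let $\bm\Phi^z$ be the coefficient matrix of $\phi$ for configuration $z$ on $W$, in its orthonormal Schmidt bases at bonds $a$ and $b$.
Let $\bm\Xi^y$ be the product of the matrices of $\xi$ on $W$, multiplied from the left by the overlap matrix between the left blocks of $\phi$ and $\xi$.
Then
\begin{align}
\bm A=\sum_{y,z,z'}\gamma^x_{yzz'}\,\bm\Phi^z\bm\Phi^{z'\dagger}\bm\Xi^y.
\end{align}
Each coefficient $\gamma^x_{yzz'}$ is a sum, over a bounded number of configurations on $W$, of products of matrix elements of evolutions inside $W$.
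We compute these evolutions as dense matrices.
We count exact arithmetic operations at fixed $d$ and assign a cubic cost to a matrix diagonalization.
For $|W|\le2r+1$, one insertion then costs
\begin{align}
O\left(N\chi^3+(\chi^3+\tau)\,d^{(q-1)r}\right),
\label{eq:cost}
\end{align}
where $q\ge4$ is a numerical constant.

\subsection{Direct sampling and its cost\label{sec:sampling}}
Assign to each pair $(j,r)$ a window $W$ as above, with at most $n+2(r-\ell)$ sites.
The smallest windows correspond to $n=2\ell+1$.
Define
\begin{align}
p_r&=d^{\,n/2+r-\ell}\alpha_r,\\
\kappa&=N\sum_{r\ge\ell}p_r\le26\beta d^{\,n/2}N\sqrt v,
\label{eq:kappa}
\end{align}
where we used $\beta\ge2d$.
Suppose that $\kappa<1$.
This implies both $N\sqrt v<1$ and $N\sum_r\alpha_r<1$.
A sample is drawn as follows.
\begin{enumerate}
\item Set $\xi=\phi/(1-\kappa)$.
\item With probability $1-\kappa$, stop and output $\Psi=\xi$. Otherwise select a pair $(j,r)$, where each pair has unconditional probability $p_r$.
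\item Draw $x$ uniformly on its window $W$, replace $\xi$ by $d^{|W|}E_xK_{j,r}\xi/p_r$, and return to step 2.
\end{enumerate}

Given $\xi$, the outcomes that continue contribute $K\xi$ to the mean of the next vector.
By Eq.~\eqref{eq:small}, they contribute
\begin{align}
\sum_{j,r}\frac{d^{|W|}}{p_r}\|K_{j,r}\xi\|^2\le N\sum_rp_r\|\xi\|^2=\kappa\|\xi\|^2
\end{align}
to its mean squared norm.
Summing over the number of insertions and using Eq.~\eqref{eq:series}, we find
\begin{align}
\E\Psi=\frac\psi c,\qquad \E\|\Psi\|^2\le\frac1{(1-\kappa)^2}.
\label{eq:moments}
\end{align}
Since $|c|\le1$, Eq.~\eqref{eq:sign} gives $S\ge(1-\kappa)^2$.
The unknown $c$ cancels in Eq.~\eqref{eq:ratio}.

It remains to choose the parameters.
For $v<1$, let $\ell$ be the smallest positive integer with $\mu_\ell\le\sqrt v$, so that $\beta^\ell\le\beta e^{2\beta t}/\sqrt v$.
Fix $\eta\in(0,1/2)$ and take $\beta=d^{q/\eta}$.
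Then
\begin{align}
d^{q\ell}\sqrt v=\beta^{\eta\ell}\sqrt v\le\beta e^{2\beta t}v^{1/2-\eta}.
\label{eq:ell}
\end{align}
With the smallest windows, and because $\beta\ge2d^q$,
\begin{align}
\kappa\le N\sum_rp_rd^{(q-1)r}\le26\beta\sqrt d\,Nd^{q\ell}\sqrt v.
\label{eq:weighted}
\end{align}
The expected number of insertions of radius $r$ is $Np_r/(1-\kappa)$.
Equations~\eqref{eq:ell} and \eqref{eq:weighted} therefore bound both $\kappa$ and the mean of the cost~\eqref{eq:cost}.

We have proved the first main result.
\emph{For every $d$ and $\eta\in(0,1/2)$ there is a constant $C$ with the following property.
Let $\phi\in\M$ be a unit vector with $1-|\braket{\phi|\psi}|^2\le Nv$, and suppose that}
\begin{align}
0<\delta:=Ne^{C(1+t)}v^{1/2-\eta}\le\frac12.
\label{eq:delta}
\end{align}
\emph{Then the procedure above returns independent samples $\Psi\in\M$ with}
\begin{align}
\begin{gathered}
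\E\Psi=\frac{\psi}{\braket{\phi|\psi}},\qquad S\ge(1-\delta)^2,\\
\mathrm{Var}\braket{\Psi'|O|\Psi}\le\|O\|^2\left[(1-\delta)^{-4}-1\right],
\end{gathered}
\label{eq:main1}
\end{align}
\emph{at an expected cost of $O(N\chi^3+\tau)$ per sample.}

The input can be produced by one TEBD run, which costs $O(N\tau\chi^3)$ and also certifies a value of $v$.
If the truncations are performed in canonical form and discard weights $\omega_i$, the triangle inequality for the trace distance gives $\sqrt{1-|c|^2}\le\sum_i\sqrt{\omega_i}$.
When the target is a continuous-time evolution, one adds a bound on the Trotter error to the right-hand side.
The defects then remove both errors.

\section{Results for the average sign\label{sec:results}}
\subsection{Sign-free sampling of Hamiltonian dynamics}
Let $H$ be time independent.
Mackay \emph{et al.} construct a matrix-product operator within operator-norm distance $\epsilon$ of $e^{-iHt}$ (Supplementary Corollary~50 of Ref.~\cite{mackay}).
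Its bond dimension and its construction time per site are both $\exp\tilde O(t+\sqrt{\ln(N/\epsilon)})$, where $\tilde O$ hides logarithmic factors.

Given $\delta\in(0,1/2]$, take $\eta=1/4$, $v=(\delta/N)^4e^{-4C(1+t)}$, and $\epsilon=\sqrt v$.
Applying this operator to $\ket{\bm0}$ and normalizing gives an input with infidelity at most $v$, and Eq.~\eqref{eq:delta} holds.
Consequently, Eq.~\eqref{eq:main1} holds with
\begin{align}
\chi=\exp\tilde O\left(t+\sqrt{\ln(N/\delta)}\right).
\label{eq:chi}
\end{align}
At fixed $t$ and $\delta$, the bond dimension is $N^{o(1)}$.
The preparation takes time $N^{1+o(1)}$, as does each sample on average.
The bond dimension does not depend on the final statistical accuracy, which is set by the number of samples alone.

\subsection{Sign exponent and discarded weight\label{sec:cutting}}
At fixed $\chi$, condition~\eqref{eq:delta} fails for long chains, and the natural quantity is the decay rate of the sign per site.
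We define
\begin{align}
\sigma_\chi=-\frac1N\ln\sup S,\qquad w=\frac1N\sum_{k=1}^{N-1}w_k,
\end{align}
where the supremum is over all samplers in $\M$ and $w_k=w_k(\psi)$.
If $w=0$, then $\psi\in\M$ and $\sigma_\chi=0$.

The second main result covers the remaining cases.
\emph{For every $d$ and $\eta\in(0,1/2)$ there is a constant $C'$ such that, for every Hamiltonian~\eqref{eq:H} and all $N$, $t$, and $\chi$ with $w>0$,}
\begin{align}
\frac{w}{4\lceil\log_2(32e^{8d^2t}/w)\rceil}\le\sigma_\chi\le e^{C'(1+t)}w^{1/2-\eta}.
\label{eq:main2}
\end{align}
Both inequalities are proved by cutting the chain into segments.
We first collect the facts about cuts that the two proofs share.

Deleting $m$ bonds one after another gives the exact factorization
\begin{align}
\ket\psi=V^{(1)}\cdots V^{(m)}\bigotimes_B\ket{\psi_B},\qquad\ket{\psi_B}=U_B\ket{\bm0}_B.
\label{eq:factor}
\end{align}
Here $B$ runs over the segments, and $V^{(i)}$ restores the $i$th deleted bond while the earlier ones remain deleted.
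Equation~\eqref{eq:V} applies to each $V^{(i)}$.

Suppose that a bond $k$ inside $B$ is at distance at least $\ell$ from the cuts bounding $B$.
Apply Eq.~\eqref{eq:factor} to these cuts alone, and replace their unitaries by the versions of radius $\ell$.
This moves $\psi$ by at most $2\mu_\ell$.
Neither local unitary crosses bond $k$, so the new state has the Schmidt values of $\psi_B$ there.
Fact (i) gives
\begin{align}
\left|\sqrt{w_k(\psi_B)}-\sqrt{w_k}\right|\le2\mu_\ell.
\label{eq:weights}
\end{align}

Next we expand the unitaries in generalized Pauli strings $Y$.
These are products of one-site unitaries and preserve all Schmidt ranks.
An operator $X$ on $n$ sites has $d^{2n}$ coefficients, whose squared moduli sum to at most $\|X\|^2$.
Their moduli therefore sum to at most $d^n\|X\|$.
We apply this to $V_{k,r}-V_{k,r-1}$, which acts on at most $2r$ sites and has norm at most $2\mu_r$ by the first inequality in Eq.~\eqref{eq:V}.
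For $\beta\ge2d^2$, summing over $r>\ell$ gives
\begin{align}
V_k=V_{k,\ell}+\sum_Yu_YY,\qquad\sum_Y|u_Y|\le2d^{2\ell}\mu_\ell.
\label{eq:pauli}
\end{align}
If $\mu_\ell\le1$, expanding $V_{k,\ell}$ as well gives a total weight of at most $3d^{2\ell}$.
Thus $V_k$ is the mean of a random multiple of a Pauli string with norm at most $3d^{2\ell}$.

\subsection{Upper bound from sampling segments}
Choose $\beta$ and $\ell$ as in Sec.~\ref{sec:sampling} with $v=w$, and define the length $L$ by
\begin{align}
1/L=208\beta d^{3\ell}\sqrt w.
\end{align}
We show that
\begin{align}
\sigma_\chi\le\frac6L\ln(6d^{3\ell}).
\label{eq:upper}
\end{align}
The right-hand side is $O(\beta d^{4\ell}\sqrt w)$.
Since $q\ge4$, Eq.~\eqref{eq:ell} then gives the upper bound in Eq.~\eqref{eq:main2}.

If $L<1$, take $\Psi=d^N\ket x\braket{x|\psi}$ with $x$ uniform on the whole chain.
This has $\E\|\Psi\|^2=d^N$, so $\sigma_\chi\le\ln d$.

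If $L\ge N$, fact (ii) supplies an input in $\M$ with $v=w$.
Equation~\eqref{eq:kappa} gives $\kappa\le N/(8L)$, and hence $N\sigma_\chi\le-2\ln(1-\kappa)\le N/L$.

In the remaining case $1\le L<N$, scan the bonds from left to right and add $w+w_k$ to a counter at bond $k$.
Whenever the counter exceeds $Lw$, cut the current bond and reset the counter.
The total added is at most $2Nw$, so there are at most $2N/L+1\le3N/L$ segments.
The internal bonds of each segment satisfy $\sum_k(w+w_k)\le Lw$.
In particular, $|B|\le L+1\le2L$.

For a segment $B=(a,b]$, let $G$ consist of the bonds $a+\ell\le k\le b-\ell$.
Equation~\eqref{eq:weights} and $\mu_\ell^2\le w$ imply
\begin{align}
\sum_{k\in G}w_k(\psi_B)\le\sum_{k\in G}(2w_k+8w)\le8Lw<1.
\end{align}
By fact (ii), there is a unit vector $\phi_B$ with rank at most $\chi$ on $G$ and infidelity at most $8Lw$.

We run the sampler on the chain $B$ with this input, the same $\ell$, and $v=8Lw/|B|\ge w$.
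We enlarge each window until both of its ends lie in $G\cup\{a,b\}$.
This adds at most $2\ell$ sites, so we can take $n=4\ell+1$.
Since $|B|\sqrt v\le4L\sqrt w$, Eq.~\eqref{eq:kappa} gives $\kappa\le1/2$.
By Sec.~\ref{sec:rank}, the output has rank at most $\chi$ on $G$.
By Eq.~\eqref{eq:moments}, its mean squared norm is at most $4$.

To reduce the ranks at the other bonds, project the first $\ell$ and last $\ell$ sites of $B$ onto a uniformly random configuration, and multiply by the number of configurations.
If $|B|<2\ell$, project all sites.
The result $\Psi_B$ lies in $\M$ and has $\E\|\Psi_B\|^2\le4d^{2\ell}$.
Its mean is unchanged and is a multiple of $\psi_B$ with norm at least one.

Finally, we substitute independent samples $\Psi_B$ for the $\psi_B$ in Eq.~\eqref{eq:factor}, and independent random Pauli strings for the $V^{(i)}$.
This gives a sampler in $\M$.
Each segment contributes a factor of at most $2d^\ell$ to $S^{-1/2}$, and each cut contributes at most $3d^{2\ell}$.
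Hence $S^{-1/2}\le(6d^{3\ell})^{3N/L}$, which proves Eq.~\eqref{eq:upper}.

\subsection{Lower bound for every sampler}
Let $F$ be the largest value of $|\braket{\psi|\xi}|^2$ over unit vectors $\xi\in\M$.
Every sampler has $\|\E\Psi\|=|\E\braket{\psi|\Psi}|\le\sqrt F\,\E\|\Psi\|$, so
\begin{align}
S\le F.
\label{eq:SF}
\end{align}
This is the usual relation between an extent and a fidelity~\cite{bravyi}.
It remains to show that $F$ is exponentially small in $Nw$, up to the logarithm in Eq.~\eqref{eq:main2}.

First consider unit vectors $\zeta_1,\dots,\zeta_m$ on consecutive segments, and a bond $k_i$ inside the $i$th segment.
If $\xi$ has rank at most $\chi$ at every $k_i$, then
\begin{align}
|\braket{\zeta_1\otimes\cdots\otimes\zeta_m|\xi}|^2\le\|\xi\|^2\prod_i\left[1-w_{k_i}(\zeta_i)\right].
\label{eq:product}
\end{align}
To see this, let $\xi'=\braket{\zeta_1|\xi}$ be the partial contraction, which we may assume is nonzero, and let $\zeta'=\xi'/\|\xi'\|$.
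The vector $\braket{\zeta'|\xi}$ on the first segment has norm at most $\|\xi\|$ and rank at most $\chi$ at $k_1$.
Its overlap with $\zeta_1$ is $\|\xi'\|$.
Fact (i) gives $\|\xi'\|^2\le[1-w_{k_1}(\zeta_1)]\|\xi\|^2$.
Since $\xi'$ has rank at most $\chi$ at $k_2,\dots,k_m$, Eq.~\eqref{eq:product} follows by induction.

Now take $\beta=4d^2$ and $\ell=\lceil\log_2(32e^{8d^2t}/w)\rceil$.
Because $\ell\le2^\ell$,
\begin{align}
d^{2\ell}\mu_\ell=e^{8d^2t}4^{-\ell}\le\frac w{32\ell}.
\label{eq:ell2}
\end{align}
Among the $2\ell$ residue classes of bonds modulo $2\ell$, one class $k_1<\dots<k_m$ has $\sum_iw_{k_i}\ge Nw/(2\ell)$.
Cut the bonds $k_i+\ell$ for $i<m$, and let $B_i$ be the segment containing $k_i$.
Equation~\eqref{eq:weights} gives $w_{k_i}(\psi_{B_i})\ge w_{k_i}-4\mu_\ell$.

Expand each unitary in Eq.~\eqref{eq:factor} as in Eq.~\eqref{eq:pauli}.
The local unitary of the $i$th cut acts inside $(k_i,k_{i+1}]$.
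Like a Pauli string, it preserves the norm and the ranks at all of $k_1,\dots,k_m$.
We may therefore apply Eq.~\eqref{eq:product} to each term of $\braket{\psi|\xi}$ and obtain
\begin{align}
F&\le(1+2d^{2\ell}\mu_\ell)^{2m}\prod_i\left[1-w_{k_i}(\psi_{B_i})\right]\nonumber\\
&\le\exp\left(-\frac{Nw}{2\ell}+8Nd^{2\ell}\mu_\ell\right)\le\exp\left(-\frac{Nw}{4\ell}\right).
\end{align}
Here we used $m\le N$ and Eq.~\eqref{eq:ell2}.
With Eq.~\eqref{eq:SF}, this completes the proof of Eq.~\eqref{eq:main2}.

Any projectors that satisfy the identity condition of Ref.~\cite{goto} define a sampler in our sense.
No choice of them can reach a sign of order one unless $w=O((1+t+\ln N)/N)$.

\subsection{Examples that attain the exponents}
The two sides of Eq.~\eqref{eq:main2} contain different powers of $w$, and both powers occur.

For the lower bound, we use the three-level example of Ref.~\cite{harrow_truncation} with $d=3$ and $\chi=2$.
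One layer of gates prepares $N/2$ pairs in the state
\begin{align}
\sqrt{1-2u}\ket{00}+\sqrt u\left(\ket{11}+\ket{22}\right),\qquad u\le1/3,
\end{align}
for which $w=u/2$.
Replace each pair independently by $\sqrt{1-2u}\ket{00}+2\sqrt u\ket{ii}$, with $i\in\{1,2\}$ uniform.
This sampler has $S=(1+2u)^{-N/2}$, so $\sigma_2\le2w$.
Thus the lower bound cannot hold with a power of $w$ smaller than one.

For the upper bound, take $d=2$ and $\chi=1$.
Divide the chain into blocks of $2n$ qubits, each in the state
\begin{align}
\sqrt{1-u}\ket{0^n}\ket{0^n}+\sqrt{\frac uD}\sum_{x\ne0^n}\ket x\ket x,
\end{align}
where $D=2^n-1$ and $0<u\le1/(4D)$.
To prepare it, first create $\sqrt{1-u}\ket{0^n}+\sqrt{u/D}\sum_{x\ne0^n}\ket x$ on the left half.
This is a sum of two product states, so a staircase of $O(n)$ neighboring gates suffices~\cite{schon}.
Then copy $x$ to the right half with controlled-NOT gates and $O(n)$ layers of swaps.
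Hence $t=O(n)$.

Each block has squared overlap $1-u$ with a product state, so $w\le u$.
Consider the bipartition that separates all left halves from all right halves.
Every vector in $\mathcal M_1$ has rank at most one across it.
By convexity of the trace norm, $S^{-1/2}$ is at least the sum of the Schmidt values of $\psi$ for this bipartition, which is $(\sqrt{1-u}+\sqrt{uD})^{N/(2n)}$.
Since $\sqrt{1-u}\ge1-\sqrt{uD}/2$,
\begin{align}
\sigma_1\ge\frac1n\ln\left(1+\frac{\sqrt{uD}}2\right)\ge\frac{\sqrt{2^n-1}}{4n}\sqrt w.
\end{align}
Letting $u\to0$ at fixed $n$ shows that the power in the upper bound cannot exceed $1/2$.
Taking $u=1/(4D)$ gives $\sigma_1\ge1/(8n)$ with $w\le2^{-n}$.
The prefactor must therefore grow exponentially with $t$ for any positive power of $w$.

\section{Summary and outlook\label{sec:summary}}
We constructed a TNMC approach that corrects a deterministic MPS by random local defects at the same bond dimension.
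It needs no Markov chain, no auxiliary modes, and no special decomposition of the gates.
Under condition~\eqref{eq:delta}, it has no sign problem, and the circuit depth enters the cost per sample only additively.
For time-independent Hamiltonians, the bond dimension~\eqref{eq:chi} always suffices.
Equation~\eqref{eq:main2} quantifies the observation of Ref.~\cite{goto} that a larger bond dimension relieves the sign problem: at fixed time, the optimal sign exponent and the discarded weight per site are polynomially related.

These results have several limitations.
The constants $C$ and $C'$ are large and have not been optimized, so the guarantees are asymptotic.
They are informative only when the truncation error is small, and they do not imply an advantage on the benchmarks of Ref.~\cite{goto}, in particular the dual-unitary one.
The cap $\chi$ applies to the sampled states.
Inserting a defect also uses dense matrices of dimension $d^{O(r)}$, where $r-\ell$ is geometrically distributed, and only the expected cost of this step is bounded.
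Finally, the lower bound concerns unbiased samples of the whole state.
It does not restrict methods that sample only what a given observable requires~\cite{hastings,carignano,xiao}.

A numerical study should determine how small the windows can be in practice.
The identity~\eqref{eq:linear} is exact for every $\ell$, so the windows can be tuned as long as the series converges.
It would also be useful to find a quantity finer than $w$ that fixes $\sigma_\chi$ between its two bounds, and to treat initial states with long-range correlations.

\section*{Data availability}
No numerical data were generated for this work.

\begin{thebibliography}{99}
\bibitem{vidal} G. Vidal, Phys. Rev. Lett. \textbf{91}, 147902 (2003); \textbf{93}, 040502 (2004).
\bibitem{schollwock} U. Schollw\"ock, Ann. Phys. \textbf{326}, 96 (2011).
\bibitem{osborne} T. J. Osborne, Phys. Rev. Lett. \textbf{97}, 157202 (2006).
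\bibitem{kuwahara} T. Kuwahara, \'A. M. Alhambra, and A. Anshu, Phys. Rev. X \textbf{11}, 011047 (2021).
\bibitem{mackay} H. Mackay, D. Kim, T. Van Vu, and T. Kuwahara, Optimal low-rank compression of quantum dynamics, arXiv:2609.27497.
\bibitem{ferris} A. J. Ferris, Unbiased Monte Carlo for the age of tensor networks, arXiv:1507.00767.
\bibitem{huggins} W. Huggins, C. D. Freeman, M. Stoudenmire, N. M. Tubman, and K. B. Whaley, Monte Carlo tensor network renormalization, arXiv:1710.03757.
\bibitem{arai} E. Arai, H. Ohki, S. Takeda, and M. Tomii, Phys. Rev. D \textbf{107}, 114515 (2023).
\bibitem{todo} S. Todo, Markov chain Monte Carlo in tensor network representation, arXiv:2412.02974.
\bibitem{goto} S. Goto, H. Suwa, and S. Todo, Tensor-network Monte Carlo approach based on time-evolving block decimation, arXiv:2609.12466.
\bibitem{benzing} F. Benzing, M. M. Gauy, A. Mujika, A. Martinsson, and A. Steger, Optimal Kronecker-sum approximation of real time recurrent learning, in \emph{Proceedings of the 36th International Conference on Machine Learning} (2019).
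\bibitem{barnes} L. P. Barnes, S. Cameron, and B. Howard, On unbiased low-rank approximation with minimum distortion, arXiv:2505.09647.
\bibitem{harrow_truncation} A. W. Harrow, A. Lowe, and F. Witteveen, Randomized truncation of quantum states, arXiv:2510.08518.
\bibitem{sun} J. Sun, S. Endo, H. Lin, P. Hayden, V. Vedral, and X. Yuan, Phys. Rev. Lett. \textbf{129}, 120505 (2022).
\bibitem{harrow_cuts} A. W. Harrow and A. Lowe, Optimal quantum circuit cuts with application to clustered Hamiltonian simulation, arXiv:2403.01018.
\bibitem{hasselgren} F. Hasselgren and B. Koczor, Quantum-inspired classical simulation through randomized time evolution, arXiv:2604.13144.
\bibitem{rhee} C.-H. Rhee and P. W. Glynn, Oper. Res. \textbf{63}, 1026 (2015).
\bibitem{haegeman} J. Haegeman, T. J. Osborne, and F. Verstraete, Phys. Rev. B \textbf{88}, 075133 (2013).
\bibitem{lanyon} B. P. Lanyon \emph{et al.}, Nat. Phys. \textbf{13}, 1158 (2017).
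\bibitem{holzapfel} M. Holz\"apfel and M. B. Plenio, Efficient certification and simulation of local quantum many-body Hamiltonians, arXiv:1712.04396.
\bibitem{forsythe} G. E. Forsythe and R. A. Leibler, Math. Tables Other Aids Comput. \textbf{4}, 127 (1950).
\bibitem{verstraete} F. Verstraete and J. I. Cirac, Phys. Rev. B \textbf{73}, 094423 (2006).
\bibitem{oseledets} I. V. Oseledets, SIAM J. Sci. Comput. \textbf{33}, 2295 (2011), Theorem 2.2.
\bibitem{lieb} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{bravyi} S. Bravyi, D. Browne, P. Calpin, E. Campbell, D. Gosset, and M. Howard, Quantum \textbf{3}, 181 (2019).
\bibitem{schon} C. Sch\"on, E. Solano, F. Verstraete, J. I. Cirac, and M. M. Wolf, Phys. Rev. Lett. \textbf{95}, 110503 (2005).
\bibitem{hastings} M. B. Hastings, J. Math. Phys. \textbf{50}, 095207 (2009).
\bibitem{carignano} S. Carignano, G. Lami, J. De Nardis, and L. Tagliacozzo, Overcoming the entanglement barrier with sampled tensor networks, arXiv:2505.09714.
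\bibitem{xiao} B. Xiao, B. Kloss, and E. M. Stoudenmire, Investigating a quantum-inspired method for quantum dynamics, arXiv:2512.05185.
\end{thebibliography}

\end{document}
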